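\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\ip}[2]{( #1 \,|\, #2 )}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\WF}{W\!F_a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Singularities of Solutions to Schr\"odinger Equations: A Proof by Hermite Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

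\begin{abstract}
Let $H$ be an analytic short-range perturbation of the flat Laplacian $H_0$ on $\re^n$. Martinez, Nakamura and Sordoni \cite{MNS2} proved that, at forward non-trapping points and for $t>0$, the classical scattering data carry the analytic wave front set of $u_0$ to that of $e^{itH_0}e^{-itH}u_0$. We give an elementary proof of this theorem, under the same assumptions. It consists of one energy estimate for finitely many Hermite coefficients of the solution, taken along a single classical trajectory. No pseudodifferential or Fourier integral operator calculus is used.
\end{abstract}

\section{Introduction}\label{sec-intro}

This paper is concerned with the analytic singularities of $e^{-itH}u_0$, where $H$ is a Schr\"odinger operator on $\re^n$ whose coefficients are analytic and form a short-range perturbation of $H_0=-\frac12\Delta$. In the non-trapping region, these singularities are determined by those of the free solution, through the classical wave operator. This result is due to Martinez, Nakamura and Sordoni \cite{MNS2}. Our purpose is to derive it from Cauchy's inequalities, the ladder relations for Hermite functions, and Gronwall's lemma.

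\vskip 0.2cm
The microlocal study of smoothing for such equations goes back to Craig, Kappeler and Strauss \cite{CKS}. A full description of the $C^\infty$ wave front set was obtained by Hassell and Wunsch \cite{HaWu}, by means of a parametrix. Nakamura \cite{Na1} then treated asymptotically flat metrics with an Egorov-type argument for $e^{itH_0}e^{-itH}$ on the time scale $s=t/h$, and we use the same comparison and the same scale.

\vskip 0.2cm
In the analytic category, smoothing effects were proved by Robbiano and Zuily \cite{RoZu}, and in \cite{MNS1} by exponentially weighted estimates in phase space. The characterization of the wave front set was given in \cite{MNS2} and extended to long-range perturbations in \cite{MNS3}. These two papers contain the only proofs that we know, and both work in Sj\"ostrand's theory \cite{Sj}. In \cite{MNS2}, the conjugated coefficients are turned into pseudodifferential operators in the complex domain by analytic stationary phase. A complex eikonal equation is then solved for all times, and the principal part of the equation is removed by a Fourier integral operator, which has to be inverted. A weighted estimate handles the remaining terms.

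\vskip 0.2cm
Here the principal part is estimated directly, so that none of these constructions is needed. Let $N$ be the number operator of the semiclassical harmonic oscillator. After a translation of phase space, a point lies outside $\WF(u)$ exactly when $\|e^{-N}u\|$ is exponentially small in $1/h$. We follow this quantity in a frame that moves with the classical trajectory and spreads with the free evolution. By Hamilton's equations, the generator in this frame vanishes to second order at the origin, up to lower order terms. On Hermite functions of degree at most $K$, position and momentum have size $\sqrt{hK}$, so the generator has size $hK$, multiplied by an integrable function of $s$. On a time interval where the integral of this function is small, we lose at most a factor $e^{K/2}$, while discarding the degrees above $K$ costs only $e^{-K}$. With $K$ a small multiple of $1/h$, exponential smallness therefore crosses the interval, in either direction. Finitely many such intervals cover $[0,+\infty)$.

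\vskip 0.2cm
Several ingredients are borrowed. The moving frame is that of the coherent state method of Hepp \cite{He}, Hagedorn \cite{Ha}, and Combescure and Robert \cite{CoRo}; see \cite{Ro} for a survey that includes analytic estimates. The closest work in technique is that of Hagedorn and Joye \cite{HaJo1,HaJo2}. They expand an analytic potential to an order comparable with $1/\hbar$, let it act on Hermite-type functions, and obtain exponentially accurate approximate solutions from a Dyson series. We take from them the order of truncation and the bound on products of ladder operators. Freely evolving wave packets have been used to study $C^\infty$ wave front sets by Kato, Ito and their collaborators (see, e.g., \cite{KaIt}). The use of an exponential weight is in the spirit of \cite{MNS1,MNS2}, and giving up part of the exponent at each step is familiar from Cauchy--Kowalevski arguments. Our contribution is the estimate of Proposition~\ref{prop-energy}, which applies to arbitrary $L^2$ solutions on the whole range $0\le s\le t/h$ and requires no approximate solution.

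\vskip 0.2cm
The theorem is stated in Section~\ref{sec-result}. Section~\ref{sec-prelim} collects elementary bounds, and Section~\ref{sec-micro} expresses the analytic wave front set in terms of $e^{-N}$. The moving frame is introduced in Section~\ref{sec-frame}, the energy estimate is proved in Section~\ref{sec-energy}, and the theorem is deduced in Section~\ref{sec-proof}. Two standard formulas on coherent states are verified in the Appendix.

\section{Notations and Main Result}\label{sec-result}

With $D_j=-i\pa_{x_j}$ and $\jap{x}=(1+|x|^2)^{1/2}$, let
\[
H=\frac12\sum_{j,k=1}^n D_ja_{j,k}(x)D_k+\frac12\sum_{j=1}^n\bigl(a_j(x)D_j+D_ja_j(x)\bigr)+a_0(x),
\]
and let $\Gamma_\nu=\{z\in\co^n\,;\,|\Im z|<\nu\jap{\Re z}\}$. The hypotheses are those of \cite{MNS2}.

\begin{ass}\label{assA}
The coefficients are real on $\re^n$, and the matrix $(a_{j,k}(x))$ is symmetric and positive definite at every real $x$. For some $\nu>0$, $\sigma\in(0,1]$ and $C_0>0$, they extend holomorphically to $\Gamma_\nu$, where they satisfy, for $1\le j,k\le n$,
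\[
|a_{j,k}(z)-\delta_{j,k}|\le C_0\jap{z}^{-1-\sigma},\qquad
|a_j(z)|\le C_0\jap{z}^{-\sigma},\qquad
|a_0(z)|\le C_0\jap{z}^{1-\sigma}.
\]
\end{ass}

As in \cite{MNS2}, $H$ also stands for the selfadjoint extension of this operator from $C_0^\infty(\re^n)$ to $L^2(\re^n)$. Since $H$ is closed and its coefficients grow at most polynomially, its domain contains the Schwartz space $\cS$. We write $\|\cdot\|$ for the $L^2$ norm and $\ip{\cdot}{\cdot}$ for the scalar product, which is linear in the first argument.

We use the usual definition of the analytic wave front set \cite{Sj}. For $u\in L^2(\re^n)$, put
\[
Tu(z,h)=\int e^{-(z-x)^2/2h}u(x)\,dx .
\]
A point $(y,\eta)\in T^*\re^n\setminus0$ is outside $\WF(u)$ if, for some $\delta>0$, one has $Tu(z,h)=\cO(e^{(|\Im z|^2/2-\delta)/h})$ as $h\to0_+$, uniformly for $z$ near $y-i\eta$.

Let $p(x,\xi)=\frac12\sum a_{j,k}(x)\xi_j\xi_k$. Given $(x_0,\xi_0)\in T^*\re^n\setminus0$, let $(y(s),\eta(s))$ solve
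\[
\dot y=\pa_\xi p(y,\eta),\qquad \dot\eta=-\pa_xp(y,\eta),\qquad (y(0),\eta(0))=(x_0,\xi_0).
\]
The point $(x_0,\xi_0)$ is called forward non-trapping if $|y(s)|\to\infty$ as $s\to+\infty$. Its scattering data $(x_+,\xi_+)$ are then defined by $y(s)-x_+-s\xi_+\to0$; their existence is recalled in Lemma~\ref{lem-flow}.

\begin{thm}[{\cite[Theorem 2.1]{MNS2}}]\label{mainth}
Let Assumption~\ref{assA} hold and let $(x_0,\xi_0)$ be forward non-trapping. For every $t>0$ and every $u_0\in L^2(\re^n)$,
\[
(x_0,\xi_0)\in\WF(u_0)\iff (x_+,\xi_+)\in\WF(e^{itH_0}e^{-itH}u_0).
\]
\end{thm}

\begin{rem}
Applied to the initial value $e^{itH}u_0$, the theorem compares $\WF(e^{-itH}u_0)$ with $\WF(e^{-itH_0}u_0)$ at negative times. The statement for positive times and backward non-trapping points follows by complex conjugation, which changes the signs of $a_1,\dots,a_n$ and preserves Assumption~\ref{assA}.
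\end{rem}

From now on $(x_0,\xi_0)$ and $t>0$ are fixed, $\|u_0\|=1$, and $0<h\le1$. Constants may depend on $H$, $(x_0,\xi_0)$ and $t$, but not on $h$, $s$, or the integer $K$ introduced below.

\section{Preliminaries}\label{sec-prelim}

Set $q(x,\xi)=p(x,\xi)-\frac12|\xi|^2$ and $|z|_\infty=\max_j|z_j|$. Moving all derivatives to the right, we write
\[
H-H_0=\sum_{|\beta|\le2}c_\beta(x)D^\beta,\qquad\text{so that}\qquad q(x,\xi)=\sum_{|\beta|=2}c_\beta(x)\xi^\beta .
\]
If $r_0>0$ is small, then for every real $y$ the polydisc $|z-y|_\infty\le2r_0\jap{y}$ lies in $\Gamma_\nu$, and $\jap{z}$ is comparable with $\jap{y}$ on it. Assumption~\ref{assA} and Cauchy's inequalities thus give
\begin{equation}\label{eq-coeff}
|c_\beta(z)|\le C\jap{y}^{1-|\beta|-\sigma}\qquad\text{for } y\in\re^n,\ |z-y|_\infty\le r_0\jap{y}.
\end{equation}
In particular, $\pa_\xi q=\cO(\jap{x}^{-1-\sigma}|\xi|)$ and $\pa_xq=\cO(\jap{x}^{-2-\sigma}|\xi|^2)$ on $\re^{2n}$.

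\begin{lem}\label{lem-flow}
For $s\ge0$, $\eta(s)$ is bounded and $C^{-1}\jap{s}\le\jap{y(s)}\le C\jap{s}$. The scattering data exist, $\xi_+\ne0$, and
\[
\rho(s):=\bigl(y(s)-s\eta(s),\,\eta(s)\bigr)\longrightarrow(x_+,\xi_+)\qquad\text{as } s\to+\infty .
\]
\end{lem}

\begin{proof}
The matrix $(a_{j,k})$ is bounded and uniformly positive definite, and $p(y,\eta)$ keeps the value $E:=p(x_0,\xi_0)>0$. Hence $\eta$ and $\dot y$ are bounded. Since $|y|\to\infty$,
\[
\frac{d}{ds}(y\cdot\eta)=2E-y\cdot\pa_xq(y,\eta)\longrightarrow2E,
\]
so $|y(s)|\ge s/C$ for large $s$. It follows that
\[
\dot\eta=-\pa_xq=\cO(\jap{s}^{-2-\sigma}),\qquad
\frac{d}{ds}(y-s\eta)=\pa_\xi q+s\,\pa_xq=\cO(\jap{s}^{-1-\sigma}).
\]
Thus $\rho(s)$ has a limit $(x_+,\xi_+)$, and $s(\eta(s)-\xi_+)\to0$. Therefore $y(s)-x_+-s\xi_+\to0$, and $\xi_+\neq0$ because $y$ is unbounded.
\end{proof}

Next we introduce the Hermite functions
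\[
\varphi_0=(\pi h)^{-n/4}e^{-|x|^2/2h},\qquad
\varphi_\alpha=\frac{(A^*)^\alpha\varphi_0}{\sqrt{\alpha!}},\qquad\text{where } A_j=\frac{x_j+ihD_j}{\sqrt{2h}} .
\]
They form an orthonormal basis of $L^2(\re^n)$ and obey the ladder relations
\begin{equation}\label{eq-ladder}
A_j\varphi_\alpha=\sqrt{\alpha_j}\,\varphi_{\alpha-1_j},\qquad A_j^*\varphi_\alpha=\sqrt{\alpha_j+1}\,\varphi_{\alpha+1_j},
\end{equation}
where $1_j$ is the $j$-th unit multi-index. The number operator is given by $N\varphi_\alpha=|\alpha|\varphi_\alpha$. We denote by $\cH_K\subset\cS$ the span of the $\varphi_\alpha$ with $|\alpha|\le K$, and by $\Pi_K$ the orthogonal projection onto it.

\begin{lem}\label{lem-prod}
Let $K\ge1$ and $\varepsilon=5\sqrt{hK}$. Let $B$ be a product of $m\le K+2$ operators, each of the form $(\cos\theta)\,x_j+(\sin\theta)\,hD_j$ for some real $\theta$ and some $j$. Then $B\cH_K\subset\cH_{K+m}$ and
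\[
\|B\phi\|\le\varepsilon^m\|\phi\|,\qquad \|e^NBe^{-N}\phi\|\le\varepsilon^m\|\phi\|\qquad\text{for }\phi\in\cH_K .
\]
\end{lem}

\begin{proof}
Each factor equals $\sqrt{h/2}\,(e^{-i\theta}A_j+e^{i\theta}A_j^*)$. By \eqref{eq-ladder}, $A_j$ and $A_j^*$ map $\cH_k$ into $\cH_{k+1}$ with norm at most $\sqrt{k+1}$, and conjugation by $e^N$ multiplies them by $e^{-1}$ and $e$, respectively. Only indices with $k+1\le K+m\le4K$ occur. Hence each factor, conjugated or not, contributes at most $(e+e^{-1})\sqrt{2hK}\le\varepsilon$.
\end{proof}

\section{Microlocalization}\label{sec-micro}

For $\rho=(y,\eta)\in\re^{2n}$, define the unitary translation $\tau_\rho$ and the coherent state $\psi_\rho$ by
\[
\tau_\rho u(x)=e^{i\eta\cdot(x-y)/h}u(x-y),\qquad \psi_\rho=\tau_\rho\varphi_0 .
\]
We have $\tau_\rho^*x\tau_\rho=y+x$ and $\tau_\rho^*hD\tau_\rho=\eta+hD$, and $\tau_\rho\tau_{\rho'}$ equals $\tau_{\rho+\rho'}$ up to a scalar of modulus one. Moreover,
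\[
Tu(y-i\eta,h)=(\pi h)^{n/4}e^{|\eta|^2/2h}\ip{u}{\psi_\rho}.
\]
So $\rho_0\notin\WF(u)$ means that $\ip{u}{\psi_\rho}=\cO(e^{-\delta/h})$ uniformly for $\rho$ near $\rho_0$, with some $\delta>0$. The link with $N$ is given by two formulas, proved in the Appendix. With $\mu=(e^2-1)/2\in(3,4)$,
\begin{align}
|\ip{u}{\psi_\rho}|^2&\le e^{\mu|\rho|^2/h}\,\|e^{-N}u\|^2,\label{eq-point}\\
\|e^{-N}u\|^2&=\frac{e^{2n}}{(2\pi h)^n}\int_{\re^{2n}}e^{-\mu|\rho|^2/h}\,|\ip{u}{\psi_\rho}|^2\,d\rho .\label{eq-integral}
\end{align}

\begin{lem}\label{lem-crit}
Let $u\in L^2(\re^n)$, and let $\rho_h\to\rho_0\in T^*\re^n\setminus0$ as $h\to0_+$. Then $\rho_0\notin\WF(u)$ if and only if there is $\delta>0$ such that
\[
\|e^{-N}\tau_{\rho_h}^*u\|\le e^{-\delta/h}\qquad\text{for all small } h.
\]
\end{lem}

\begin{proof}
We use the identity $|\ip{\tau_{\rho_h}^*u}{\psi_\rho}|=|\ip{u}{\psi_{\rho_h+\rho}}|$. If the stated bound holds, \eqref{eq-point} gives $|\ip{u}{\psi_{\rho_h+\rho}}|\le e^{-\delta/2h}$ for $|\rho|\le\sqrt\delta/2$. For small $h$, these points $\rho_h+\rho$ cover a fixed neighborhood of $\rho_0$, so $\rho_0\notin\WF(u)$.

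Conversely, if $\rho_0\notin\WF(u)$, there are $d,\delta'>0$ such that $\ip{u}{\psi_{\rho_h+\rho}}=\cO(e^{-\delta'/h})$ for $|\rho|\le d$ and small $h$. For $|\rho|>d$, we bound this scalar product by $\|u\|$. Then \eqref{eq-integral} gives $\|e^{-N}\tau_{\rho_h}^*u\|^2=\cO(e^{-2\delta'/h}+e^{-d^2/h})$.
\end{proof}

\section{The Equation in the Moving Frame}\label{sec-frame}

For $0\le s\le t/h$, we set
\[
U(s)=e^{-ihsH_0},\qquad V(s)=e^{isE/h}\,\tau_{(y(s),\eta(s))}\,U(s),\qquad v(s)=V(s)^*e^{-ihsH}u_0 ,
\]
where $E=p(x_0,\xi_0)$. Thus $\|v(s)\|=1$. Taking Fourier transforms, one finds $\tau_{(y,\eta)}U(s)=e^{-is|\eta|^2/2h}U(s)\tau_{(y-s\eta,\eta)}$. Hence, up to a scalar of modulus one,
\begin{equation}\label{eq-v}
v(s)=\tau_{\rho(s)}^*\,e^{ihsH_0}e^{-ihsH}u_0 .
\end{equation}

The operator $U(s)$ commutes with $D$, and $U(s)^*xU(s)=x+shD$. We put
\[
W=\frac{x+shD}{\jap{s}},\qquad g(W)=U(s)^*\,g\bigl(x/\jap{s}\bigr)\,U(s)
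\]
for any continuous function $g$ of polynomial growth on $\re^n$. Each component $W_j$ is a factor of the kind allowed in Lemma~\ref{lem-prod}, however large $s$ may be.

Below, $y$ and $\eta$ stand for $y(s)$ and $\eta(s)$, and $q$, $\pa_xq$, $\pa_\xi q$ without arguments are evaluated at $(y,\eta)$. We define functions $f_\beta(w)$, which also depend on $s$ and $h$, by the following identity between polynomials in $\xi$:
\begin{equation}\label{eq-f}
\begin{split}
\sum_{|\beta|\le2}f_\beta(w)\xi^\beta
={}&\Bigl[\,q(y+\jap{s}w,\eta+\xi)-q-\jap{s}\,\pa_xq\cdot w-\pa_\xi q\cdot\xi\,\Bigr]\\
&+\sum_{|\beta|\le1}h^{2-|\beta|}c_\beta(y+\jap{s}w)(\eta+\xi)^\beta .
\end{split}
\end{equation}
Note that the bracket vanishes to second order at $(w,\xi)=(0,0)$.

\begin{lem}\label{lem-eq}
For $\phi\in\cS$, the function $\ip{v(s)}{\phi}$ is $C^1$, and
\[
ih\frac{d}{ds}\ip{v(s)}{\phi}=\ip{v(s)}{R(s)\phi},\qquad\text{where } R(s)=\sum_{|\beta|\le2}f_\beta(W)(hD)^\beta .
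\]
\end{lem}

\begin{proof}
The map $s\mapsto V(s)\phi$ is $C^1$ with values in $\cS$. We may therefore differentiate $\ip{v}{\phi}=\ip{u_0}{e^{ihsH}V\phi}$, and we obtain the equation with $R=V^*h^2HV-ihV^*\dot V$. For $\tau=\tau_{(y,\eta)}$, the definition of $\tau$ gives
\[
ih\,\tau^*\dot\tau=\eta\cdot\dot y+\dot y\cdot hD-\dot\eta\cdot x .
\]
Here $\eta\cdot\dot y=2E$, $\dot y=\eta+\pa_\xi q$ and $\dot\eta=-\pa_xq$. Since $E=\frac12|\eta|^2+q$, it follows that
\begin{align*}
ihV^*\dot V&=U^*\bigl(E+(\eta+\pa_\xi q)\cdot hD+\pa_xq\cdot x+h^2H_0\bigr)U\\
&=U^*\bigl(\tfrac12(\eta+hD)^2+q+\pa_xq\cdot x+\pa_\xi q\cdot hD\bigr)U .
\end{align*}
On the other hand,
\[
V^*h^2HV=U^*\Bigl(\tfrac12(\eta+hD)^2+\sum_{|\beta|\le2}h^{2-|\beta|}c_\beta(y+x)(\eta+hD)^\beta\Bigr)U .
\]
By \eqref{eq-f}, the difference is $U^*\sum_\beta f_\beta(x/\jap{s})(hD)^\beta\,U$.
\end{proof}

Let $f_{\alpha\beta}=\pa_w^\alpha f_\beta(0)/\alpha!$ be the Taylor coefficients of $f_\beta$, and set
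\[
\omega(s)=\jap{s}^{-1-\sigma/2}.
\]

\begin{lem}\label{lem-taylor}
There is $r\in(0,1]$ such that, with $L=2n/r$ and for $0\le s\le t/h$,
\begin{align}
|f_{\alpha\beta}|&\le C\,\omega(s)\,r^{-|\alpha|}&&\text{for all }\alpha,\beta,\label{eq-t1}\\
|f_{\alpha\beta}|&\le C\,h^{\sigma/2}\omega(s)&&\text{if }|\alpha|+|\beta|\le1,\label{eq-t2}\\
\Bigl|f_\beta(w)-\sum_{|\alpha|<K}f_{\alpha\beta}w^\alpha\Bigr|&\le C\,(L|w|_\infty)^K&&\text{for all } w\in\re^n,\ K\ge1.\label{eq-t3}
\end{align}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-flow}, we can choose $r\le1$ with $r\jap{s}\le r_0\jap{y(s)}$ for all $s\ge0$. On the complex polydisc $|w|_\infty\le r$, \eqref{eq-coeff} gives
\[
h^{2-|\beta|}\,|c_\beta(y+\jap{s}w)|\le C\,(h\jap{s})^{2-|\beta|}\jap{s}^{-1-\sigma}.
\]
For $|\beta|=2$ this is $\cO(\omega)$. For $|\beta|\le1$ it is $\cO(h^{\sigma/2}\omega)$, because $h\jap{s}\le1+t$ implies $(h\jap{s})^{2-|\beta|}\le C(h\jap{s})^{\sigma/2}$. Since $\eta$ is bounded, Cauchy's inequalities show that the Taylor coefficients of the bracket in \eqref{eq-f} are $\cO(\omega r^{-|\alpha|})$, and those of the last sum are $\cO(h^{\sigma/2}\omega r^{-|\alpha|})$. The bracket has no terms of degree $0$ or $1$. This proves \eqref{eq-t1} and \eqref{eq-t2}.

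Now let $w$ be real and put $\lambda=L|w|_\infty$. There are at most $n^m$ multi-indices of length $m$, so \eqref{eq-t1} gives
\[
\sum_{|\alpha|=m}|f_{\alpha\beta}w^\alpha|\le C\,2^{-m}\lambda^m .
\]
If $\lambda\le1$, the Taylor series converges to $f_\beta(w)$, and summing over $m\ge K$ gives \eqref{eq-t3}. If $\lambda>1$, summing over $m<K$ bounds the Taylor polynomial by $2C\lambda^K$. In that case we also have $|f_\beta(w)|\le C\jap{w}\le C'\lambda^K$. Indeed, on $\re^n$ the $c_\beta$ with $\beta\ne0$ are bounded, $h^2|c_0(y+\jap{s}w)|\le Ch^2\jap{s}\jap{w}\le C'\jap{w}$, and $q$, $\jap{s}\pa_xq$, $\pa_\xi q$ are bounded along the trajectory.
\end{proof}

\section{The Energy Estimate}\label{sec-energy}

For an integer $K\ge1$, we consider
\[
F_K(s)=\|\Pi_Ke^{-N}v(s)\|+e^{-K}.
\]
Since $\|v(s)\|=1$, we have $\|(1-\Pi_K)e^{-N}v(s)\|\le e^{-K}$, and so
\begin{equation}\label{eq-compare}
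\|e^{-N}v(s)\|\le F_K(s)\le\|e^{-N}v(s)\|+e^{-K}.
\end{equation}

\begin{prop}\label{prop-energy}
There are constants $\kappa,C_1>0$ such that, whenever $h^{\sigma/2}\le hK\le\kappa$ and $s,s'\in[0,t/h]$,
\[
F_K(s')\le F_K(s)\,\exp\Bigl(C_1K\,\Bigl|\int_s^{s'}\omega\,\Bigr|\Bigr).
\]
\end{prop}

\begin{proof}
Define $\kappa$ by $5L\sqrt\kappa=e^{-2}$. Then $\varepsilon=5\sqrt{hK}$ satisfies $L\varepsilon\le e^{-2}$, and in particular $\varepsilon\le r/2\le 1/2$. We split $R(s)=R_1+R_2$, with
\[
R_1=\sum_{|\beta|\le2}\,\sum_{|\alpha|<K}f_{\alpha\beta}\,W^\alpha(hD)^\beta,\qquad
R_2=\sum_{|\beta|\le2}g_\beta(W)(hD)^\beta,
\]
where $g_\beta$ is the Taylor remainder in \eqref{eq-t3}. Let $\phi\in\cH_K$ with $\|\phi\|=1$.

For the polynomial part, Lemma~\ref{lem-prod} with \eqref{eq-t1} and \eqref{eq-t2} gives
\begin{equation}\label{eq-R1}
\begin{split}
\|e^NR_1e^{-N}\phi\|
&\le C\omega\Bigl(h^{\sigma/2}+\sum_{|\alpha|+|\beta|\ge2}(\varepsilon/r)^{|\alpha|+|\beta|}\Bigr)\\
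&\le C\omega\,(h^{\sigma/2}+\varepsilon^2)\le C\,hK\omega .
\end{split}
\end{equation}

For the remainder, \eqref{eq-t3} implies $|g_\beta(w)|\le CL^K\sum_j|w_j|^K$ on all of $\re^n$. As $W$ is unitarily equivalent to multiplication by $x/\jap{s}$, we get $\|g_\beta(W)\chi\|\le CL^K\sum_j\|W_j^K\chi\|$ for $\chi\in\cS$. Applying Lemma~\ref{lem-prod} to $e^{-N}\phi\in\cH_K$, we obtain
\begin{equation}\label{eq-R2}
\|R_2e^{-N}\phi\|\le CL^K\sum_{j,\beta}\|W_j^K(hD)^\beta e^{-N}\phi\|\le C(L\varepsilon)^K\le Ce^{-2K}.
\end{equation}

By Lemma~\ref{lem-eq}, applied to $e^{-N}\phi$,
\[
ih\frac{d}{ds}\ip{e^{-N}v}{\phi}=\ip{e^{-N}v}{e^NR_1e^{-N}\phi}+\ip{v}{R_2e^{-N}\phi}.
\]
We insert \eqref{eq-R1} and \eqref{eq-R2} and take the supremum over $\phi$. This gives, for the $C^1$ curve $\Pi_Ke^{-N}v$ in the finite-dimensional space $\cH_K$,
\[
\Bigl\|\frac{d}{ds}\Pi_Ke^{-N}v\Bigr\|\le CK\omega\,\|e^{-N}v\|+Ch^{-1}e^{-2K}.
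\]
Since $\sigma\le1$ and $s\le t/h$, we have $K\ge h^{-1/2}$ and $\omega\ge h^{3/2}/C$. Hence
\[
h^{-1}e^{-K}\le24\,h^{-1}K^{-4}\le24\,h\le CK\omega .
\]
In view of \eqref{eq-compare}, the Lipschitz function $F_K$ therefore satisfies $|\dot F_K|\le C_1K\omega F_K$ almost everywhere. Integrating the derivative of $\log F_K$ gives the result.
\end{proof}

\section{Completion of the Proof}\label{sec-proof}

We have $\rho(0)=(x_0,\xi_0)$, and $\rho(t/h)\to(x_+,\xi_+)$ as $h\to0_+$ by Lemma~\ref{lem-flow}. Consider the inequality
\begin{equation}\label{eq-small}
\|e^{-N}v(s)\|\le e^{-\delta/h}.
\end{equation}
By \eqref{eq-v} and Lemma~\ref{lem-crit}, it holds at $s=0$, for some $\delta>0$ and all small $h$, exactly when $(x_0,\xi_0)\notin\WF(u_0)$. In the same sense, it holds at $s=t/h$ exactly when $(x_+,\xi_+)\notin\WF(e^{itH_0}e^{-itH}u_0)$. It remains to pass from one end of $[0,t/h]$ to the other.

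Since $\omega$ is integrable, we can choose $0=s_0<s_1<\dots<s_J=+\infty$, independent of $h$, such that
\[
C_1\int_{s_{j-1}}^{s_j}\omega\le\frac12\qquad(1\le j\le J).
\]
For $h$ so small that $t/h>s_{J-1}$, we replace $s_J$ by $t/h$. Let $s$ and $s'$ be the endpoints of one of these $J$ intervals, in either order. Suppose that \eqref{eq-small} holds at $s$ for small $h$; we may assume $\delta\le\kappa$. Take $K=\lfloor\delta/h\rfloor$, which satisfies $h^{\sigma/2}\le hK\le\kappa$ for small $h$. By \eqref{eq-compare}, $F_K(s)\le2e^{-K}$, and Proposition~\ref{prop-energy} gives
\[
\|e^{-N}v(s')\|\le F_K(s')\le e^{K/2}F_K(s)\le2e^{-K/2}\le e^{-\delta/3h}
\]
for small $h$. So \eqref{eq-small} holds at $s'$ with $\delta/3$ in place of $\delta$. Repeating this $J$ times, from $0$ to $t/h$ or from $t/h$ to $0$, proves the two implications of Theorem~\ref{mainth}.\qed

\appendix
\vskip 1cm
\centerline{\bf APPENDIX}

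\section{Two Formulas on Coherent States}

Formulas \eqref{eq-point} and \eqref{eq-integral} are standard consequences of Bargmann's representation \cite{Ba}; we include their proofs. For $\rho=(y,\eta)$, put $\zeta=(y+i\eta)/\sqrt{2h}$, so that $(e^2-1)|\zeta|^2=\mu|\rho|^2/h$. Since $A_j\psi_\rho=\zeta_j\psi_\rho$, we have $\ip{\psi_\rho}{\varphi_\alpha}=\zeta^\alpha\ip{\psi_\rho}{\varphi_0}/\sqrt{\alpha!}$. As $\|\psi_\rho\|=1$, it follows that, up to a scalar of modulus one,
\[
\psi_\rho=e^{-|\zeta|^2/2}\sum_\alpha\frac{\zeta^\alpha}{\sqrt{\alpha!}}\,\varphi_\alpha .
\]
Hence $\|e^N\psi_\rho\|^2=e^{(e^2-1)|\zeta|^2}$, and \eqref{eq-point} follows from $\ip{u}{\psi_\rho}=\ip{e^{-N}u}{e^N\psi_\rho}$.

Next, $(2\pi h)^{-n}d\rho=\pi^{-n}dm(\zeta)$, where $dm$ is Lebesgue measure on $\co^n$. In polar coordinates, the monomials are seen to be orthogonal for the measure $e^{-e^2|\zeta|^2}dm$, with $\pi^{-n}\int|\zeta^\alpha|^2e^{-e^2|\zeta|^2}dm=\alpha!\,e^{-2|\alpha|-2n}$. With $u_\alpha=\ip{u}{\varphi_\alpha}$, the right-hand side of \eqref{eq-integral} is therefore
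\[
\frac{e^{2n}}{\pi^n}\int_{\co^n}e^{-e^2|\zeta|^2}\Bigl|\sum_\alpha\frac{u_\alpha\bar\zeta^\alpha}{\sqrt{\alpha!}}\Bigr|^2dm(\zeta)=\sum_\alpha e^{-2|\alpha|}|u_\alpha|^2=\|e^{-N}u\|^2 .
\]

\end{document}
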